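\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\bar\theta}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}

\title{Sharp uniform error bounds of time-splitting methods of arbitrary order for the nonlinear Dirac equation in the nonrelativistic regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study time-splitting methods for the nonlinear Dirac equation in the nonrelativistic regime, where the solution oscillates in time with period $O(\eps^2)$, $0<\eps\le1$. For every splitting method of order $p$, with or without magnetic potential, we prove a single error bound whose dependence on the time step $\tau$ and on $\eps$ is explicit. For the Lie--Trotter and Strang splittings we prove a matching lower bound for all $\eps$ and all small $\tau$. Without magnetic potential, every method of order $p\ge2$ has uniform order exactly $1/2$ for general time steps and exactly $3/2$ for non-resonant ones. With a magnetic potential, it has uniform order exactly $1$ for non-resonant time steps and does not converge uniformly for general ones. Finally, these barriers disappear when the coefficients may depend on $\tau/\eps^2$: for every $p$ we construct splitting methods with a fixed number of stages and error $O(\tau^p)$ uniformly in $\eps$, with no non-resonance condition and with magnetic potentials allowed.
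\end{abstract}

\section{Introduction}

Time-splitting methods are popular for dispersive equations because they are cheap and conserve mass. For the Dirac equation in the nonrelativistic regime they have a further advantage, known as super-resolution \cite{BCY1,BCY2}: they can converge with time steps much longer than the period of the solution. The purpose of this paper is to determine how fast they converge.

We consider the nonlinear Dirac equation (NLDE) for $\Phi(t,x)\in\mathbb C^N$, $x\in\mathbb R^d$, $d=1,2,3$:
\begin{equation}\label{NLDE}
i\partial_t\Phi=\frac1{\eps^2}Q\Phi+\Big(V(x)-\sum_{j=1}^dA_j(x)\alpha_j+\mathbf F(\Phi)\Big)\Phi,\qquad \Phi(0)=\Phi_0,
\end{equation}
where
\[
Q=-i\eps\sum_{j=1}^d\alpha_j\partial_j+\beta,\qquad \mathbf F(\Phi)=\lambda_1(\Phi^*\beta\Phi)\beta+\lambda_2|\Phi|^2I .
\]
Here $\eps\in(0,1]$ is inversely proportional to the speed of light, $\lambda_1,\lambda_2\in\mathbb R$, and $V$ and $\bA=(A_1,\dots,A_d)$ are the real electric and magnetic potentials. The Hermitian matrices $\alpha_1,\dots,\alpha_d,\beta$ anticommute and have square $I$. This covers the four-component equation and, for $d\le2$, the two-component equation with the Pauli matrices $\alpha_j=\sigma_j$, $\beta=\sigma_3$. For a time step $\tau\in(0,1]$ we put
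\[
\theta=\tau/\eps^2,\qquad \bt=\min\{1,\theta\}.
\]

For the Strang splitting ($S_2$) with general potentials, the error bound $\tau^2/\eps^4$ was given in \cite{BCJY}. Bao, Cai and Yin discovered that much more is true when $\bA\equiv0$, first for the linear equation \cite{BCY1} and then for the NLDE \cite{BCY2}. For the Lie--Trotter splitting ($S_1$) and for $S_2$ they proved the respective bounds
\begin{equation}\label{old}
\tau+\min\{\eps,\tau/\eps\}\qquad\text{and}\qquad\tau^2+\min\{\eps,\tau^2/\eps^3\},
\end{equation}
both of uniform order $1/2$. For non-resonant steps, $|\sin2\theta|\ge\delta$, they obtained $\tau$ and $\tau^2+\min\{\tau\eps,\tau^2/\eps\}$, with constants depending on $\delta$. The sharpness of these orders was supported by computation. So was the statement that higher order methods again have uniform orders $1/2$ and $3/2$; see \cite[Remark 3.1]{BCY2} and, for a recent sixth-order scheme, \cite{GHY}. A different, massless scaling is treated in \cite{FLW}. Uniform accuracy has been achieved by methods of other types, such as two-scale and micro-macro schemes \cite{LMZ,CLMV}.

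Our main result is that the error of every splitting method of order $p$ is bounded by
\begin{equation}\label{Ep}
\cE_p:=\tau^p+\bt^{\,p}\left(\frac{\mu_1\tau}{\tau+|\sin\theta|}+\frac{\mu_2\tau}{\tau+|\sin2\theta|}\right),\qquad
\mu_1=\begin{cases}\eps,&\bA\equiv0,\\1,&\bA\not\equiv0,\end{cases}\qquad\mu_2=\eps^2,
\end{equation}
as soon as this quantity is small (Theorem \ref{thm:upper}). For $S_1$ and $S_2$ it is also a lower bound, in the whole range of $\tau$ and $\eps$ (Theorem \ref{thm:lower}). This has the following consequences.
\begin{enumerate}
\item For $\tau\le\eps^2$ the bounds \eqref{old} improve to $\tau$ and $\tau^2/\eps$. The resonances at $\theta\in\pi/2+\pi\mathbb Z$ do not affect $S_1$, and for $S_2$ they reduce the uniform order to $1$ rather than $1/2$.
\item The orders $1/2$ and $3/2$ observed for higher order methods hold, and no method with fixed coefficients does better.
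\item Super-resolution persists with a magnetic potential: non-resonant steps give uniform first order. For $\tau\le\eps^2$ the bound $\tau^2/\eps^4$ for $S_2$ improves to $\tau^2/\eps^2$.
\end{enumerate}
We then show that splitting methods whose coefficients depend on $\theta$ attain any order $p$ uniformly in $\eps$, with no resonances at all (Theorem \ref{thm:UA}).

The spectral decomposition of $Q$ and the summation by parts of the oscillatory local errors are taken from \cite{BCY1,BCY2}. Related cancellations were used in \cite{CMTZ} for time steps dividing the period, and resonances of splitting methods for oscillatory ordinary differential equations are analyzed in \cite{MSS}. We treat the order conditions as quadrature conditions, as in \cite{Tha,BCFLMM}. The main new step is Lemma \ref{lem:local}. It shows that, for any $p$, only the terms linear in the vector field need to be summed by parts.

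Section 2 contains the upper and lower bounds. Section 3 treats coefficients depending on $\theta$, and section 4 concludes. We fix an integer $s>d/2$ and write $\|\cdot\|_\rho$ for the $H^\rho$ norm. The notation $A\lesssim B$, or $A=O(B)$, means $|A|\le CB$ with $C$ independent of $\eps$, $\tau$ and the step number. For functions, $O(\cdot)$ refers to $\|\cdot\|_s$.

\section{Uniform error bounds of splitting methods of arbitrary order}

Let $U(t)=e^{-itQ/\eps^2}$, and let $\mathcal N(t)$ be the flow of
\[
\partial_tu=f(u):=-i\Big(V-\sum_jA_j\alpha_j+\mathbf F(u)\Big)u .
\]
This is a pointwise differential equation which does not contain $\eps$ and preserves $|u|$. It is solved by a matrix exponential if $\bA\equiv0$ or $\lambda_1=0$. With $t_n=n\tau$, a splitting method with $J$ stages and real coefficients reads
\begin{equation}\label{scheme}
\Phi^{n+1}=U(a_J\tau)\,\mathcal N(b_J\tau)\,U(a_{J-1}\tau)\cdots\mathcal N(b_1\tau)\,U(a_0\tau)\,\Phi^n,\qquad\Phi^0=\Phi_0,
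\end{equation}
where $\sum_ja_j=1$. Put $c_j=a_0+\dots+a_{j-1}$. Both $S_1$ and $S_2$ have $J=1$ and $b_1=1$, with $c_1=0$ and $c_1=1/2$ respectively.

For a function $h$ of $r$ real variables define
\[
I_rh=\int_{0<\zeta_1<\dots<\zeta_r<1}h(\zeta)\,d\zeta,\qquad
\widehat I_rh=\sum_{1\le j_1\le\dots\le j_r\le J}\frac{b_{j_1}\cdots b_{j_r}}{r_1!\cdots r_J!}\,h(c_{j_1},\dots,c_{j_r}),
\]
where $r_j$ counts the occurrences of $j$ among $j_1,\dots,j_r$. Let $R_r=I_r-\widehat I_r$. We say that the method has \emph{order $p$} if
\begin{equation}\label{order}
R_rh=0\quad\text{for all polynomials $h$ of total degree at most $p-r$},\qquad r=1,\dots,p .
\end{equation}
These are the necessary and sufficient conditions for classical order at least $p$ for general pairs of vector fields; see \cite{Tha} and \cite[section 2.3]{BCFLMM}. We will also need
\begin{equation}\label{q}
q(x)=\int_0^1e^{2ix\zeta}\,d\zeta-\sum_{j=1}^Jb_je^{2ixc_j}.
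\end{equation}
By \eqref{order}, $|q(x)|\lesssim\min\{1,|x|\}^p$ for real $x$.

\subsection{A uniform error bound}

For an integer $m\ge s$ and $T>0$ we assume
\[
(A)\quad V,A_1,\dots,A_d\in W^{m,\infty}(\mathbb R^d),\qquad\qquad(B)\quad\sup_{0<\eps\le1}\|\Phi\|_{L^\infty([0,T];H^m)}<\infty .
\]
Since $U(t)$ is an isometry of $H^m$, (B) follows from (A) and $\Phi_0\in H^m$ when $T$ is small. The error is $\be^n=\Phi(t_n)-\Phi^n$.

\begin{theorem}\label{thm:upper}
Let \eqref{scheme} have order $p\ge1$, and assume (A) and (B) with $m=s+\max\{2p,3\}$. There is $\delta_0>0$, independent of $\eps$ and $\tau$, such that whenever $\cE_p\le\delta_0$,
\begin{equation}\label{main}
\|\be^n\|_s\lesssim\cE_p,\qquad0\le n\le T/\tau .
\end{equation}
If $\bA\equiv0$, then $\cE_p\lesssim\sqrt\tau$, so \eqref{main} holds for all $\eps\in(0,1]$ and $\tau\le\tau_0$, with $\tau_0$ independent of $\eps$.
\end{theorem}

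\begin{rmk}
For $S_2$ with $d=s=1$ we assume $H^5$ regularity, as in \cite{BCY2}. For $p=1$ we assume one derivative more than \cite{BCY2}. Proposition \ref{prop:low} improves the $S_1$ bounds of that paper without this extra derivative.
\end{rmk}

We will use the elementary relations
\begin{equation}\label{elem}
\tau\le\bt,\qquad|\sin\theta|\le\bt,\qquad\tau/\bt=\max\{\tau,\eps^2\}.
\end{equation}
We write $\mu_{-k}=\mu_k$. Define the Fourier multipliers
\[
\Gamma=(1-\eps^2\Delta)^{-1/2}Q,\qquad\Pi_\pm=\tfrac12(I\pm\Gamma),\qquad D=\eps^{-2}\big(\sqrt{1-\eps^2\Delta}-1\big).
\]
Then $\Gamma^2=I$, $e^{i\varphi\Gamma}=e^{i\varphi}\Pi_++e^{-i\varphi}\Pi_-$ and $U(t)=e^{-it\Gamma/\eps^2}e^{-it\Gamma D}$. The function $w(t)=U(-t)\Phi(t)$ solves $w'=G(t/\eps^2,t,w)$, where
\[
G(\varphi,t,u)=e^{it\Gamma D}g(\varphi,e^{-it\Gamma D}u),\qquad g(\varphi,u)=e^{i\varphi\Gamma}f(e^{-i\varphi\Gamma}u).
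\]
By (A) and (B), $w$ and $w'$ are bounded in $H^m$ uniformly in $\eps$.

To count derivatives, we say that a polynomial map belongs to $\cP(\omega,\ell)$ if it is a finite sum of maps $u\mapsto h(u,\dots,u)$, with $h$ real-multilinear and
\[
\|h(u_1,\dots,u_j)\|_\rho\lesssim\omega\prod_i\|u_i\|_{\rho+\ell}\qquad\text{for all integers }s\le\rho\le m-\ell .
\]
When one such map is inserted into an argument of another, the sizes $\omega$ multiply and the losses $\ell$ add. Since $H^\rho$ is an algebra, $f\in\cP(1,0)$. Moreover $\Gamma D\in\cP(1,2)$, because the symbol of $D$ lies in $[0,|\xi|^2/2]$. Derivatives with respect to $t$ are taken in the strong sense.

\begin{lemma}\label{lem:modes}
We have $G(\varphi,t,\cdot)=\sum_{|k|\le2}e^{2ik\varphi}G_k(t,\cdot)$. Uniformly in $t\in\mathbb R$, and for $l\ge0$,
\[
\partial_t^lG_k\in\cP(1,2l)\ \text{ for all }k,\qquad
\partial_t^lG_k\in\cP(\mu_1,2l+1)\ \text{ for }k\ne0,\qquad
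\partial_t^lG_{\pm2}\in\cP(\mu_2,2l+2).
\]
\end{lemma}

\begin{proof}
The linear and cubic parts of $g$ contain two and four factors $e^{\pm i\varphi\Gamma}$ respectively. Hence $g=\sum_{|k|\le2}e^{2ik\varphi}g_k$ with $g_k\in\cP(1,0)$, and the linear part does not contribute to $g_{\pm2}$. For the remaining bounds on $g_k$ we may therefore assume $\bA\equiv0$. Then $f(e^{-i\varphi\beta}u)=e^{-i\varphi\beta}f(u)$, so that
\[
g(\varphi,u)=Y^*f(Yu),\qquad Y=e^{i\varphi\beta}e^{-i\varphi\Gamma}=I-i\sin\varphi\;e^{i\varphi\beta}(\Gamma-\beta).
\]
The symbol of $\Gamma-\beta$ is $O(\min\{1,\eps|\xi|\})$. Thus $Y-I$ and $Y^*-I$ lie in $\cP(1,0)$ and in $\cP(\eps,1)$, and they contain only the harmonics $1$ and $e^{\pm2i\varphi}$.

Expand $g$ in these two operators. The term with no such factor is independent of $\varphi$. The terms with one factor do not contain $e^{\pm4i\varphi}$. Taking Fourier coefficients gives $g_k\in\cP(\eps,1)$ for $k\neq0$ and $g_{\pm2}\in\cP(\eps^2,2)$. Finally $G_k(t,u)=e^{it\Gamma D}g_k(e^{-it\Gamma D}u)$, and each $t$-derivative inserts one factor $\pm i\Gamma D$.
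\end{proof}

Put $w^n=U(-t_n)\Phi^n$ and $X(\zeta)=G(n\theta+\theta\zeta,t_n+\tau\zeta,\cdot)$. The exact step from $t_n$ to $t_{n+1}$ solves $\dot y=\tau X(\zeta)(y)$ on $[0,1]$. The numerical step $w^{n+1}=\Psi_n(w^n)$ solves $\dot y=\tau b_jX(c_j)(y)$ on $[j-1,j]$, successively for $j=1,\dots,J$. Define the local errors and their sums by
\[
\Lambda_n=w(t_{n+1})-\Psi_n(w(t_n)),\qquad\Sigma_n=\sum_{j<n}\Lambda_j .
\]
For a polynomial map $h$ let $\mathcal L_\zeta h(u)=h'(u)[X(\zeta)(u)]$. Along the exact step, $\frac d{d\zeta}h(y)=\tau\mathcal L_\zeta h(y)$, and similarly along the numerical step. Iterating the integral forms of these identities gives, for each fixed $P$ and small $\tau$,
\begin{equation}\label{series}
\Lambda_n=\sum_{r=1}^P\tau^rR_rH_r+O(\tau^{P+1}),\qquad H_r(\zeta_1,\dots,\zeta_r)=(\mathcal L_{\zeta_1}\cdots\mathcal L_{\zeta_r}\mathrm{id})(w(t_n)).
\end{equation}
Only $X(\zeta)\in\cP(1,0)$ is used here, and the constant depends on the method only through $\sum_j|b_j|$. Note that $H_r$ is a finite sum of compositions in which each of $X(\zeta_1),\dots,X(\zeta_r)$ occurs exactly once.

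\begin{lemma}\label{lem:local}
Let the method have order $p$, and assume (A) and (B) with $m\ge s+2p$. Then
\begin{equation}\label{local}
\Lambda_n=\tau\sum_{k=\pm1,\pm2}q(k\theta)e^{2ikn\theta}G_k(t_n,w(t_n))+O\big(\tau^{p+1}+\mu_1\tau^2\bt^{\,p-1}\big).
\end{equation}
If $m\ge s+2p+2$, the term $O(\tau^{p+1})$ can be replaced by $\tau^{p+1}K(t_n,w(t_n))+O(\tau^{p+2})$. Here $K\in\cP(1,2p)$ is built from $G_0$ and its $t$-derivatives, does not depend on $\tau$, and satisfies $\partial_tK\in\cP(1,2p+2)$.
\end{lemma}

\begin{proof}
By \eqref{order} and Taylor's formula,
\begin{equation}\label{quad}
\|R_rh\|_s\lesssim\min\big\{\sup\|h\|_s,\ \sup\|\nabla^{p-r+1}h\|_s\big\},\qquad1\le r\le p,
\end{equation}
where the suprema are taken over a fixed cube containing $[0,1]^r$ and the nodes.

Write $X=X_0+\widetilde X$ with $X_0(\zeta)=G_0(t_n+\tau\zeta,\cdot)$. By Lemma \ref{lem:modes} and $\tau\le\theta$,
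\[
\partial_\zeta^lX_0\in\cP(\tau^l,2l),\qquad\partial_\zeta^l\widetilde X\in\cP(\theta^l,2l),\qquad\partial_\zeta^l\widetilde X\in\cP(\mu_1\theta^l,2l+1).
\]
Correspondingly write $H_r=H_r^0+\widetilde H_r$, where $H^0_r$ involves only $X_0$. We use \eqref{series} with $P=p$.

\emph{The terms $H_r^0$.} We have $\nabla^{p-r+1}H_r^0=O(\tau^{p-r+1})$, with a loss of at most $2p$ derivatives. Hence $\tau^rR_rH_r^0=O(\tau^{p+1})$.

\emph{The terms $\widetilde H_r$, $r\ge2$.} Every term of $\widetilde H_r$ contains a factor $\widetilde X$. We use the bound with $\mu_1$ for one such factor only. This gives $\widetilde H_r=O(\mu_1)$ and $\nabla^{p-r+1}\widetilde H_r=O(\mu_1\theta^{p-r+1})$, with a loss of at most $2(p-r+1)+1\le2p-1$. By \eqref{quad} and $\tau\le\bt$,
\[
\tau^r\|R_r\widetilde H_r\|_s\lesssim\mu_1\tau^r\bt^{\,p-r+1}\le\mu_1\tau^2\bt^{\,p-1}.
\]

\emph{The term $\widetilde H_1$.} Taylor expansion in the slow time gives, with a loss of $2p$ in the remainder,
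\[
\widetilde H_1(\zeta)=\sum_{k\ne0}\sum_{l=0}^{p-1}\frac{\tau^l}{l!}\,\zeta^le^{2ik\theta\zeta}\,e^{2ikn\theta}\,\partial_t^lG_k(t_n,w(t_n))+O(\tau^p).
\]
After applying $\tau R_1$, the terms with $l=0$ give the sum in \eqref{local}. For $l\ge1$ we have $R_1(\zeta^le^{2ik\theta\zeta})=O(\bt^{\,p-l})$. This is trivial for $\theta\ge1$, and for $\theta\le1$ it follows by expanding the exponential to degree $p-l-1$. These terms therefore contribute $O(\mu_1\tau^{l+1}\bt^{\,p-l})=O(\mu_1\tau^2\bt^{\,p-1})$, with a loss of at most $2p-1$. This proves \eqref{local}.

For the second statement take $P=p+1$. The term $\tau^{p+1}R_{p+1}\widetilde H_{p+1}$ is $O(\mu_1\tau^{p+1})$. So is the contribution of the Taylor remainder in $\widetilde H_1$, since a loss of $2p+1$ is now allowed. Both are $O(\mu_1\tau^2\bt^{\,p-1})$. Finally expand each $H^0_r$ at $\zeta=0$ to degree $p+1-r$. The homogeneous term of that degree equals $\tau^{p+1-r}h_r(\zeta)$, with $h_r$ independent of $\tau$, and the claim holds with $K=\sum_{r=1}^{p+1}R_rh_r$.
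\end{proof}

\begin{lemma}\label{lem:stab}
Let $n_*\le T/\tau$, $e_*=\max_{n\le n_*}\|\be^n\|_s$ and $\Sigma_*=\max_{n\le n_*}\|\Sigma_n\|_s$. There are $\tau_1,\delta_1>0$ independent of $\eps$ such that, for $\tau\le\tau_1$:
\begin{itemize}
\item[(i)] if $\Sigma_*\le\delta_1$, then $e_*\lesssim\Sigma_*$;
\item[(ii)] if $e_*\le1$, then $\Sigma_*\lesssim e_*$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $X(c_j)\in\cP(1,0)$, the map $\Psi_n-\mathrm{id}$ has Lipschitz constant $O(\tau)$ on each fixed ball of $H^s$ when $\tau$ is small. Also $\|\be^n\|_s=\|w(t_n)-w^n\|_s$. As long as $\|\be^j\|_s\le1$ for $j<n$, we therefore have
\[
\|w(t_n)-w^n-\Sigma_n\|_s\le C\tau\sum_{j<n}\|\be^j\|_s .
\]
This gives (ii). By Gronwall's inequality it also gives $\|\be^n\|_s\le e^{CT}\Sigma_*$, so (i) follows by induction with $\delta_1=e^{-CT}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
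The partial sums of $e^{2ikj\theta}$ are bounded by $1/|\sin k\theta|$. Summation by parts thus gives, for any Lipschitz function $y:[0,t_n]\to H^s$,
\begin{equation}\label{abel}
\Big\|\tau\sum_{j<n}e^{2ikj\theta}y(t_j)\Big\|_s\le\min\Big\{t_n,\frac{\tau}{|\sin k\theta|}\Big\}\big(\sup\|y\|_s+t_n\sup\|y'\|_s\big).
\end{equation}
Let $y_k(t)=G_k(t,w(t))$. By Lemma \ref{lem:modes},
\begin{equation}\label{yk}
\|y_k\|_s\lesssim\mu_k\ \text{ if }m\ge s+|k|,\qquad\|y_k'\|_s\lesssim\mu_k\ \text{ if }m\ge s+2+|k|.
\end{equation}
Hence the $k$th term of \eqref{local} contributes $O\big(\bt^{\,p}\mu_k\tau/(\tau+|\sin k\theta|)\big)$ to $\Sigma_n$. The only case not covered by \eqref{yk} is $p=1$, $|k|=2$. There the trivial bound $O(\eps^2\bt)=O(\tau)$ suffices.

The remainders in \eqref{local} sum to $O(\tau^p+\mu_1\tau\bt^{\,p-1})$. This is $O(\cE_p)$, because $\tau+|\sin\theta|\le2\bt$. Thus $\|\Sigma_n\|_s\lesssim\cE_p$, and Lemma \ref{lem:stab}(i) gives \eqref{main}. If $\bA\equiv0$, then $\cE_p\le\tau+2\eps\bt\le3\sqrt\tau$, since $\bt\le\sqrt\theta$.
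\end{proof}

\subsection{Error bounds for resonant and non-resonant time steps}

For $\theta\le1$ both denominators in \eqref{Ep} are comparable to $\theta$. For $\theta\ge1$ we have $\eps\le\sqrt\tau$. Theorem \ref{thm:upper} therefore yields the following.

\begin{corollary}\label{cor:table}
Let $\delta\in(0,1]$. Under the assumptions of Theorem \ref{thm:upper} and for small $\tau$, the error $\|\be^n\|_s$ obeys the following bounds. The constants and the threshold for $\tau$ may depend on $\delta$, but not on $\eps$.
\begin{center}
\begin{tabular}{lll}
\toprule
time step & $\bA\equiv0$ & $\bA\not\equiv0$\\
\midrule
$\theta\le1$ & $\tau^p+\tau^p\eps^{3-2p}\lesssim\tau^{\min\{p,3/2\}}$ & $\tau^p\eps^{2-2p}\lesssim\tau$\\
$\theta\ge1$, $|\sin2\theta|\ge\delta$ & $\tau^p+\tau\eps\lesssim\tau^{\min\{p,3/2\}}$ & $\tau$\\
$\theta\ge1$, $|\sin\theta|\ge\delta$ & $\tau^p+\tau\eps+\eps^2\lesssim\tau$ & $\tau$\\
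$\theta\ge1$ & $\tau^p+\eps\lesssim\sqrt\tau$ & ---\\
\bottomrule
\end{tabular}
\end{center}
\end{corollary}

\begin{rmk}
For the linear equation with $\bA\equiv0$, the compact schemes of \cite{BY,GHY} are symmetric and consistent methods of the form \eqref{scheme}. They have order at least $2$ in the sense of \eqref{order}, so the uniform orders $1/2$ and $3/2$ hold for them too.
\end{rmk}

Less regularity suffices for the lower orders. In particular, for $d=s=1$, the uniform order $1/2$ needs only $H^2$ solutions, in place of $H^3$ for $S_1$ and $H^5$ for $S_2$ in \cite{BCY2}.

\begin{proposition}\label{prop:low}
Let $\bA\equiv0$, let the method have order at least one, and let $\tau$ be small. If (A) and (B) hold with $m=s+1$, then $\|\be^n\|_s\lesssim\sqrt\tau$. If they hold with $m=s+2$, then
\[
\|\be^n\|_s\lesssim\tau+\bt\min\{\eps,\tau/|\sin\theta|\}.
\]
\end{proposition}

\begin{proof}
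Let $m=s+1$. Since $e^{ih\Gamma D}-I\in\cP(|h|^{1/2},1)$, we have $G_k(t_n+\tau\zeta,w(t_n))=y_k(t_n)+O(\sqrt\tau)$. Then \eqref{series} with $P=1$ gives $\Lambda_n=O(\tau\eps\bt+\tau^{3/2})=O(\tau^{3/2})$.

Let $m=s+2$, and use \eqref{local} with $p=1$. The remainders and the terms $k=\pm2$ contribute $O(\tau)$ to $\Sigma_n$. The terms $k=\pm1$ contribute $O(\bt\eps)$ by \eqref{yk}. They also contribute $O(\bt\tau/|\sin\theta|)$ by \eqref{abel}, since $\|y'_k\|_s\lesssim1$. In both cases Lemma \ref{lem:stab}(i) completes the proof.
\end{proof}

\subsection{Sharpness of the error bound}

We use the Soler nonlinearity in one dimension: $d=1$, $N=2$, $V\equiv0$, $\lambda_1=1$, $\lambda_2=0$.

\begin{theorem}\label{thm:lower}
Fix a method of order $p$ and a number $\eta>0$. In each of the cases $\bA\equiv0$ and $\bA\not\equiv0$ there are a constant potential $A_1$, a datum $\Phi_0\in C_c^\infty(\mathbb R)$ and constants $T,c,C,\tau_0>0$ with the following properties. Assumptions (A) and (B) hold with $m=s+2p+2$. For all $\eps\in(0,1]$ and $\tau\le\tau_0$,
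\begin{equation}\label{lowgen}
\max_{n\le T/\tau}\|\be^n\|_s\ge c\,\cE_p-C\tau^p\qquad\text{whenever }\ \min\{|q(\theta)|,|q(2\theta)|\}\ge\eta\bt^{\,p}.
\end{equation}
For $S_1$ (with $p=1$) and $S_2$ (with $p=2$) we have, with no condition on $\theta$,
\begin{equation}\label{lowS}
\max_{n\le T/\tau}\|\be^n\|_s\ge c\,\cE_p .
\end{equation}
\end{theorem}

\begin{proof}
We first treat small $\eps$ and then rescale. Let $A_1=0$ or $A_1=1$. Choose $\Phi_0=u=(u_1,u_2)^T\in C_c^\infty$ with
\[
u=(a(1+e^{ix}),0)^T\ \text{ near }x=0,\qquad u=(x,1)^T\ \text{ near }x=1,
\]
where $a>0$ is a small constant. Then (B) holds on some interval $[0,T_0]$ with $T_0\le1$.

\textbf{Step 1. The leading vectors.} On smooth functions, $\Pi_\pm$ and $D$ have expansions in powers of $\eps$ whose coefficients are differential operators. With $P_\pm=(I\pm\sigma_3)/2$, they begin with
\[
\Pi_\pm=P_\pm\mp\tfrac{i\eps}2\sigma_1\partial_x+O(\eps^2),\qquad D=-\tfrac12\partial_x^2+O(\eps^2).
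\]
Together with Lemma \ref{lem:modes} this gives
\[
K(0,u)=v_0+O(\eps),\qquad\mu_k^{-1}g_k(u)=v_k+O(\eps)\quad(k=\pm1,\pm2).
\]
The $v_k$ are differential polynomials in $u$, so they can be computed locally. Writing $[\,\cdot\,]_1$ and $[\,\cdot\,]_2$ for components, we claim:
\begin{itemize}
\item[(a)] $v_1(0)=v_{\pm2}(0)=0$, $[v_0(0)]_2=0$, and $v_{-1}(0)=(0,\gamma)^T$ with $\gamma\ne0$;
\item[(b)] $[v_2(1)]_2=0$ and $[v_{-2}(1)]_2=i/2$;
\item[(c)] $[v_0(0)]_1\ne0$ for $S_1$ and $S_2$.
\end{itemize}
The cubic part of $g_k(u)$ is
\begin{equation}\label{gk}
-i\sum_{\nu_0+\nu_1-\nu_2-\nu_3=2k}\Pi_{\nu_0}\Big(\big((\Pi_{\nu_1}u)^*\sigma_3\Pi_{\nu_2}u\big)\,\sigma_3\Pi_{\nu_3}u\Big),\qquad\nu_j=\pm1 .
\end{equation}
In particular, with $h=(\Pi_-u)^*\sigma_3\Pi_+u$,
\[
g_{-2}(u)=-i\Pi_-(h\sigma_3\Pi_+u),\qquad g_2(u)=-i\Pi_+(\bar h\sigma_3\Pi_-u).
\]
Each of these is smaller than $h$ by one power of $\eps$.

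Near $x=0$ we have, up to $O(\eps^2)$,
\[
\Pi_+u=(u_1,-\tfrac{i\eps}2u_1')^T,\qquad\Pi_-u=(0,\tfrac{i\eps}2u_1')^T .
\]
Thus $h=O(\eps^2)$ there, and $v_{\pm2}(0)=0$. For $k=\pm1$, the only term of \eqref{gk} which is not $O(\eps^2)$ is $(\nu_0,\nu_1,\nu_2,\nu_3)=(-,+,+,+)$. It belongs to $k=-1$, and its leading part is
\[
\tfrac\eps2\big(0,\ |u_1|^2u_1'+(|u_1|^2u_1)'\big)^T .
\]
If $A_1=0$, this gives $v_1(0)=0$ and $\gamma=4ia^3$. If $A_1=1$, then $v_{\pm1}=iP_\pm\sigma_1P_\mp u$, so $v_1(0)=0$ and $\gamma=2ia$.

Near $x=1$ we have $\Pi_+u=(x,-i\eps/2)^T$, $h=i\eps/2$ and $\Pi_-\sigma_3\Pi_+u=(0,i\eps)^T$, up to $O(\eps^2)$. Hence $[v_{-2}(1)]_2=i/2$. Since $g_2=\Pi_+g_2$, the second component of $v_2$ vanishes. This proves (b).

As $\eps\to0$, the magnetic part of $g_0$ vanishes, because $P_\pm\sigma_1P_\pm=0$, and $g_0(u)\to-i(u^*\sigma_3u)\sigma_3u$. So $v_0$ is computed from a limiting field $G_0$ which leaves the subspace $\{u_2=0\}$ invariant. This completes (a). On that subspace the limiting field is
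\[
G_0(t,u_1)=-ie^{-it\partial_x^2/2}\big(|e^{it\partial_x^2/2}u_1|^2\,e^{it\partial_x^2/2}u_1\big).
\]
For $S_1$ and $S_2$, the term $r=1$ of $K$ is $\frac12\partial_tG_0$ and $\frac1{24}\partial_t^2G_0$ respectively. The terms with $r\ge2$ have degree at least five in $u$. A triple of frequencies $\xi_1,\xi_2,\xi_3$, of which the first is conjugated, enters $G_0$ with the phase $e^{it(\xi_1-\xi_2)(\xi_1-\xi_3)}$. For $u_1=a(1+e^{ix})$ this phase equals $e^{it}$ for two triples and $1$ for the others. Hence $\partial_t^pG_0(0,u_1)=-2i^{p+1}a^3$ at $x=0$. The other terms are $O(a^5)$, so (c) holds for small $a$.

\textbf{Step 2. Expansion for short times.} Let $\kappa\le T_0$ be small, and let $\tau,\eps,t_n\le\kappa$. The implied constants in Steps 2 and 3 are independent of $\kappa$. Put
\[
\cB=\kappa\tau^p+\bt^{\,p}\sum_{k=1,2}\mu_k\min\Big\{\kappa,\frac\tau{|\sin k\theta|}\Big\}\ge\kappa\,\cE_p .
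\]
By \eqref{elem}, $\mu_1\tau\bt^{\,p-1}\le\cB$, and clearly $\tau^{p+1}\le\cB$. Hence the remainders in the second form of Lemma \ref{lem:local} contribute $O(\kappa\cB)$ to $\Sigma_n$.

Replacing $K(t_j,w(t_j))$ by $K(0,u)$ changes $\Sigma_n$ by $O(\kappa^2\tau^p)$. Replacing $y_k(t_j)$ by $y_k(0)=g_k(u)$ changes it by $O(\kappa\cB)$, by \eqref{abel} applied to $y_k-y_k(0)$. Passing to the limits $v_k$ costs $O(\eps\cB)$. Thus
\begin{equation}\label{short}
\Sigma_n=\sum_{|k|\le2}z_k(n)v_k+O(\kappa\cB),
\end{equation}
where
\[
z_0(n)=t_n\tau^p,\qquad z_k(n)=\mu_k\tau\,q(k\theta)\sum_{j<n}e^{2ikj\theta}\quad(k\ne0).
\]
Note that $|z_{-k}|=|z_k|$.

\textbf{Step 3. The lower bound for small $\eps$.} Let $e_*=\max_{t_n\le\kappa}\|\be^n\|_s$. Since $\cE_p\le3$, we may assume $e_*\le1$. Then $\|\Sigma_n\|_s\lesssim e_*$ by Lemma \ref{lem:stab}(ii). Evaluate the second component of \eqref{short} at $x=0$ and at $x=1$. By (a), (b) and the embedding $H^s\subset C^0$,
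\begin{equation}\label{z12}
|z_1(n)|+|z_2(n)|\lesssim e_*+\kappa\tau^p+\kappa\cB .
\end{equation}
Let $y=\operatorname{dist}(k\theta,\pi\mathbb Z)$ and $n=\lfloor\min\{\kappa/\tau,\pi/(2y)\}\rfloor\ge1$. Then $ny\le\pi/2$ and $y\le\frac\pi2|\sin k\theta|$, so
\[
\tau\Big|\sum_{j<n}e^{2ikj\theta}\Big|\ge\frac2\pi\,n\tau\ge\frac1\pi\min\Big\{\kappa,\frac\tau{|\sin k\theta|}\Big\}.
\]
Use this $n$ in \eqref{z12}, separately for $k=1$ and $k=2$. Under the condition in \eqref{lowgen} we get
\begin{equation}\label{B}
\cB\lesssim e_*+\kappa\tau^p+\kappa\cB .
\end{equation}
Fixing $\kappa$ small enough to absorb the last term proves \eqref{lowgen} for $\eps\le\kappa$.

For $S_1$ we have $q(x)=e^{ix}\frac{\sin x}x-1$, and for $S_2$ we have $q(x)=e^{ix}(\frac{\sin x}x-1)$. In both cases $|q(x)|\gtrsim\min\{1,x\}^p$ for all $x>0$, so \eqref{B} holds for every $\theta$. Now evaluate the first component of \eqref{short} at $x=0$, with $n=\lfloor\kappa/\tau\rfloor$. By (a) and (c), $\kappa\tau^p\lesssim e_*+\kappa\cB$. Thus $\cB\lesssim e_*+\kappa\cB$, which proves \eqref{lowS} for $\eps\le\kappa$ once $\kappa$ is fixed small.

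\textbf{Step 4. Rescaling.} The function $\kappa\Phi(\kappa^2t,\kappa x)$ solves \eqref{NLDE} on $[0,1/\kappa]$, with $\eps$ replaced by $\eps/\kappa$ and $A_1$ by $\kappa^2A_1$. The scheme transforms in the same way, with $\tau$ replaced by $\tau/\kappa^2$. The value of $\theta$ is unchanged, and $\cE_p$ and the norms change by factors bounded above and below in terms of $\kappa$. Since $\eps/\kappa$ ranges over $(0,1]$, the theorem holds with the datum $\kappa u(\kappa x)$ and $T=1/\kappa$.
\end{proof}

Thus every entry of Corollary \ref{cor:table} is optimal for $S_1$ and $S_2$. Raising the classical order does not raise the uniform orders.

\begin{corollary}\label{cor:barrier}
Consider any method \eqref{scheme} with fixed coefficients and order $p\ge2$, and let $\delta\in(0,1)$.
\begin{itemize}
\item[(i)] For $\bA\equiv0$, its uniform order is exactly $1/2$ for general steps, and exactly $3/2$ for steps with $|\sin2\theta|\ge\delta$.
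\item[(ii)] For $\bA\not\equiv0$, its uniform order is exactly $1$ for steps with $|\sin\theta|\ge\delta$. For general steps it does not converge uniformly in $\eps$.
\end{itemize}
\end{corollary}

\begin{proof}
The upper bounds are in Corollary \ref{cor:table}. For the lower bounds we fix $\theta\ge1$ with $q(\theta)q(2\theta)\ne0$, and apply \eqref{lowgen} along $\tau=\theta\eps^2\to0$.

By Dirichlet's approximation theorem there is an integer $k\ge1$ for which all $kc_j$ are as close to integers as we wish. Since $\sum_jb_j=1$, both $q(k\pi)$ and $q(2k\pi)$ are then close to $-1$. For $\theta=k\pi$ we have $\cE_p\ge\mu_1$. This is of order $\sqrt\tau$ if $\bA\equiv0$, and equals $1$ otherwise.

In particular, the entire function $q$ has only isolated zeros. So each of the two non-resonant sets contains a $\theta\ge1$ with $q(\theta)q(2\theta)\ne0$. There $\cE_p\ge\mu_1\tau/2$, which is of order $\tau^{3/2}$ if $\bA\equiv0$ and of order $\tau$ otherwise.
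\end{proof}

\subsection{Comparison with numerical results}

The $H^1$ errors of $S_2$ at $t=2\pi$ tabulated in \cite[section 3.2]{BCY2} distinguish \eqref{Ep} from \eqref{old}. For $\theta=\pi/16$ and $\eps=2^{-3},2^{-4},2^{-5}$, they are $5.98\times10^{-5}$, $6.95\times10^{-6}$ and $8.55\times10^{-7}$. They decay like $\eps^3$, as $\cE_2$ does, whereas \eqref{old} decays only like $\eps$. For $\theta=\pi$ and the same values of $\eps$, they are $0.779$, $0.402$ and $0.205$. These decay like $\eps$, again in agreement with $\cE_2$.

\section{Extension to splitting methods with coefficients depending on $\tau/\eps^2$}

Corollary \ref{cor:barrier} concerns fixed coefficients. Since $\theta$ is known before the computation starts, the coefficients can be adapted to it, and this removes the order reduction completely. Coefficients depending on the number of periods per step also occur in multi-revolution composition methods \cite{CMMV}. Our construction matches iterated integrals, as in cubature on Wiener space \cite{LV}, and uses the commutator argument familiar from the Chow--Rashevskii theorem.

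\begin{theorem}\label{thm:UA}
For every $p\ge1$ there are $J$ and $B$, depending only on $p$, and coefficients
\[
b_j(\theta)\in[-B,B],\qquad c_j(\theta)\in[0,1],\qquad j=1,\dots,J,\quad\theta>0,
\]
with the following property. Put $a_0=c_1$, $a_j=c_{j+1}-c_j$ for $1\le j<J$, and $a_J=1-c_J$. Assume (A) and (B) with $m=s+2p$, with or without magnetic potential. Then there is $\tau_0>0$ such that the method \eqref{scheme}, with coefficients evaluated at $\theta=\tau/\eps^2$, satisfies
\[
\|\be^n\|_s\lesssim\tau^p\qquad\text{for all }\eps\in(0,1],\quad\tau\le\tau_0,\quad0\le n\le T/\tau .
\]
\end{theorem}

Let $W_\theta$ be the real vector space, of dimension $L=5p$, spanned by the functions
\[
\zeta^l,\qquad\zeta^l\cos2k\theta\zeta,\qquad\zeta^l\sin2k\theta\zeta\qquad(0\le l<p,\ k=1,2).
\]

\begin{lemma}\label{lem:cub}
There are $J$ and $B$, depending only on $p$, such that for every $\theta>0$ one can choose $b_j\in[-B,B]$ and $c_j\in[0,1]$, $1\le j\le J$, for which $R_r$ vanishes on $W_\theta^{\otimes r}$ for $r=1,\dots,p$.
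\end{lemma}

\begin{proof}
Take a basis $(\psi_i)$ of $W_\theta$, and choose $\gamma_1,\dots,\gamma_L\in[0,1]$ maximizing $|\det(\psi_i(\gamma_l))|$. The maximum is positive. By Cramer's rule, the Lagrange basis $\phi_1,\dots,\phi_L$ of $W_\theta$, defined by $\phi_i(\gamma_l)=\delta_{il}$, satisfies $|\phi_i|\le1$ on $[0,1]$.

We work with real polynomials in noncommuting letters $Z_1,\dots,Z_L$, discarding all terms of degree greater than $p$. Let
\[
S=1+\sum_{r=1}^p\sum_{l_1,\dots,l_r}I_r(\phi_{l_1}\otimes\dots\otimes\phi_{l_r})\,Z_{l_1}\cdots Z_{l_r}.
\]
This is the truncated series of iterated integrals of the path with velocity $(\phi_1,\dots,\phi_L)$. By Chen's theorem \cite{Chen}, the logarithm of such a series is a Lie polynomial. Below, ``bounded'' means bounded in terms of $p$ only. The coefficients of $S$, and hence those of $\log S$, are bounded.

We claim that for $r=1,\dots,p+1$ we can write $S=M_r\exp(Y_r)$, where
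\begin{itemize}
\item $M_r$ is a product of a bounded number of factors $\exp(bZ_l)$ with bounded $b$;
\item $Y_r$ is a Lie polynomial with bounded coefficients and no terms of degree less than $r$.
\end{itemize}
For $r=1$ take $M_1=1$. Suppose the claim holds for some $r\le p$. By Dynkin's formula \cite{Reu}, the part of $Y_r$ of degree $r$ is a sum of at most $L^r$ terms $y[Z_{l_1},[Z_{l_2},\dots,Z_{l_r}]]$ with bounded $y$. By the Baker--Campbell--Hausdorff formula, the nested group commutator of $\exp(yZ_{l_1}),\exp(Z_{l_2}),\dots,\exp(Z_{l_r})$ is the exponential of such a term plus Lie terms of higher degree. (For $r=1$ the commutator means $\exp(yZ_{l_1})$.) Let $M$ be the product of these commutators. Then $M^{-1}\exp(Y_r)=\exp(Y_{r+1})$ with $Y_{r+1}$ as required, and we set $M_{r+1}=M_rM$.

Since $Y_{p+1}=0$, we obtain
\[
S=\exp(b_1Z_{l(1)})\cdots\exp(b_JZ_{l(J)})
\]
with bounded $J$ and $b_j$. Adding factors with $b_j=0$ makes $J$ independent of $\theta$. Put $c_j=\gamma_{l(j)}$. The coefficient of $Z_{l_1}\cdots Z_{l_r}$ in this product is $\widehat I_r(\phi_{l_1}\otimes\dots\otimes\phi_{l_r})$. Comparing with the definition of $S$ gives $I_r=\widehat I_r$ on a basis of $W_\theta^{\otimes r}$.
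\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:UA}]
Take the coefficients of Lemma \ref{lem:cub}. Since $\sum_j|b_j|\le JB$, the expansion \eqref{series} and Lemma \ref{lem:stab} hold with constants independent of $\theta$. The functionals $R_r$ are also uniformly bounded in the supremum norm on $[0,1]^r$.

Write $H_r(\zeta)=\widehat H_r(\zeta,\tau\zeta)$, where $\widehat H_r(\zeta,\zeta')$ is formed from the fields $G(n\theta+\theta\zeta_i,t_n+\zeta_i',\cdot)$. The function $\widehat H_r$ is real-linear in each of these fields. By Lemma \ref{lem:modes}, its dependence on each $\zeta_i$ is therefore a linear combination of $1$, $\cos2k\theta\zeta_i$ and $\sin2k\theta\zeta_i$, $k=1,2$. By the same lemma, its $\zeta'$-derivatives of order at most $p$ are uniformly bounded in $H^s$.

Taylor expansion in $\zeta'$ to degree $p-r$ shows that $H_r$ is an element of $W_\theta^{\otimes r}\otimes H^s$ plus $O(\tau^{p-r+1})$. Hence $\tau^rR_rH_r=O(\tau^{p+1})$ for $r\le p$, and \eqref{series} gives $\Lambda_n=O(\tau^{p+1})$. Thus $\Sigma_n=O(\tau^p)$, and Lemma \ref{lem:stab}(i) completes the proof.
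\end{proof}

\begin{rmk}
These methods use only the flows $U$ and $\mathcal N$, so they conserve mass, and their cost per step is independent of $\eps$. The coefficients do not depend on the potentials, the nonlinearity or the data. The construction gives $J=5$ for $p=1$, but its number of stages grows quickly with $p$, and we make no claim about practical efficiency.
\end{rmk}

\section{Conclusion}

We proved the error bound \eqref{Ep} for splitting methods of every order applied to the NLDE in the nonrelativistic regime, with or without magnetic potential. For $S_1$ and $S_2$ it gives the exact size of the worst-case error for all $\eps$ and all small $\tau$ (with a magnetic potential, as long as the bound is small). For other methods the lower bound is proved up to a multiple of $\tau^p$, and only where $q(\theta)$ and $q(2\theta)$ are not small. This suffices to determine their uniform orders. For $p\ge2$ these are $1/2$ for general steps and $3/2$ for non-resonant steps without magnetic potential, and $1$ for non-resonant steps with one. Coefficients depending on $\tau/\eps^2$ restore the full order $p$ for all time steps. Finding such methods with few stages remains open.

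\end{document}
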